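\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\smin}{s_{\min}}
\newcommand{\zmin}{\zeta_{\min}}

\title{The Lifespan and First Singularity of the Rolling Tachyon\\ in Effective Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay of an unstable D-brane is often modelled by an action containing only first derivatives of the tachyon. Near the vacuum the known actions reduce approximately to the eikonal equation, whose solutions form caustics. We study the exact equations of motion for a class of actions with a finite sound horizon, which includes the Dirac-Born-Infeld (DBI), boundary string field theory (BSFT) and Lambert-Sachs actions. We prove that in every dimension a generic periodic perturbation of the rolling tachyon, of amplitude $\delta$, has classical lifespan $(1+o(1))/\kappa\delta$, where $\kappa$ is determined by the linearized equation. The type of singularity, however, depends on the action. For generic small plane symmetric perturbations and a kinetic term behaving as $(1+\partial_\mu T\partial^\mu T)^{-\alpha}$, the energy density diverges at the first singularity if $\alpha<1/2$ and remains finite if $\alpha>1/2$. Thus DBI reaches infinite density, while BSFT breaks down at a finite density which we compute. The Lambert-Sachs action also breaks down at finite density.
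\end{abstract}

\section{Introduction}

As the open string tachyon $T$ rolls towards its vacuum, the energy of the decaying brane is converted into a nearly pressureless fluid \cite{Sen}. This process is usually studied with effective actions that depend only on $T$ and its first derivatives. Any application to cosmology must allow for inhomogeneities, so it is important to know how long an inhomogeneous solution lasts and how it ends.

Felder, Kofman and Starobinsky \cite{FKS} observed that solutions of the DBI action approach solutions of the eikonal equation $\partial_\mu T\partial^\mu T=-1$. They computed the time at which the rays of that equation focus, found the resulting caustics numerically, and conjectured that the eikonal approximation applies to all runaway potentials. Barnaby \cite{Barnaby} argued that the BSFT and Lambert-Sachs actions reduce to the same equation, and concluded that all three theories form caustics. Hindmarsh and Li \cite{HL} showed that linear DBI perturbations freeze, found from expansions and simulations that the energy density diverges at the caustic, and argued that BSFT behaves similarly. Other potentials were considered in \cite{GNS}.

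These arguments drop the terms of highest differential order, which are the ones that can become important when second derivatives grow. Exact results have been obtained in symmetric settings. Simple waves break in generic shift symmetric theories \cite{Babichev}, but not in DBI \cite{MNW}. More general DBI waves, planar or spherical, remain regular as long as strict hyperbolicity is maintained \cite{BGRV}. Density blow-up is known for the one-dimensional Chaplygin gas \cite{KWZ}, and sharp lifespans are known for plane symmetric fluids on decelerating backgrounds \cite{OO}. These results do not decide the fate of a small perturbation of the rolling tachyon.

In this paper we prove two statements about the exact equations. Theorem \ref{th1} shows that generic, arbitrarily small perturbations break down in finite time and gives the leading asymptotics of that time. It needs no symmetry, holds in every dimension, and covers a class of actions containing all three first derivative actions of \cite{Barnaby}. Theorem \ref{th2} shows that the universality suggested by the eikonal equation does not extend to the singularity itself. In the BSFT and Lambert-Sachs theories a plane symmetric solution steepens to infinite second derivatives before the infinite density of the eikonal caustic is reached.

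In section \ref{sec2} we define the class of actions, write their equations in a common form and check the three examples. Section \ref{sec3} determines the lifespan, and section \ref{sec4} the nature of the first singularity. We then conclude. Two energy estimates are proved in the appendix.

\section{First Derivative Actions with a Finite Sound Horizon}\label{sec2}

We work in flat spacetime $\mathbb R\times\mathbb T^d$, $d\ge1$, with mostly plus signature. Let $\mathcal L(T,z)$ be smooth on an open set, where $z=\partial_\mu T\partial^\mu T$. For $z<0$ the field describes a fluid \cite{GM} with
\begin{equation}
P=\mathcal L,\qquad \rho=2z\mathcal L_z-\mathcal L,\qquad w=\frac P\rho,\qquad
c^2=\frac{\mathcal L_z}{\mathcal L_z+2z\mathcal L_{zz}} .
\end{equation}
Here $\rho$ is the energy density in the rest frame and $c$ is the sound speed. We call a state hyperbolic if $\mathcal L_z<0$ and $\mathcal L_z+2z\mathcal L_{zz}<0$. Then $\rho$ can replace $z$ as a variable, and $c^2=\partial P/\partial\rho$ at fixed $T$.

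Let $\bar T(t)$, $t\ge0$, be a homogeneous solution with energy density $E>0$. We label states near it by $\tau$ and $\sigma$, and introduce a function $a$:
\begin{equation}
T=\bar T(\tau),\qquad \rho=Ee^\sigma,\qquad a(\tau,\sigma)=\frac{c^2}{(1+w)^2}.
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[(A)] The states along $\bar T$ are hyperbolic, and $\dot{\bar T}>0$ at late times.
\item[(B)] Along $\bar T$ we have $w\to0$ and $\int^\infty c\,dt<\infty$.
\item[(C)] For each $M$ and all sufficiently large $\tau$, the states with $|\sigma|\le M$ exist and are timelike and hyperbolic. They satisfy $\partial_\tau a\le0$ and $|\partial_\sigma^j\ln a|\le C_{j,M}$ for $j\ge1$.
\end{itemize}
Condition (B) says that the tachyon becomes pressureless and that sound travels only a finite distance. The function $\gamma(\tau)=\sqrt{a(\tau,0)}$ is eventually nonincreasing and is integrable. Hence
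\begin{equation}\label{gam}
\tau\gamma(\tau)\to0,\qquad \int^\infty\tau\gamma^2\,d\tau<\infty .
\end{equation}

We will use the standard theory of quasilinear symmetric hyperbolic systems \cite{Majda}. Smooth periodic data have a unique local smooth solution, which depends smoothly on parameters. It can be continued as long as its values stay in a compact subset of the state space and its first derivatives stay bounded.

\subsection{The Tachyon as a Time Coordinate}

Following the idea of \cite{SenTime}, we use the tachyon as a clock. Write the level set $T=\bar T(\tau)$ as a graph $t=f(\tau,x)$ and define
\[
v=\nabla f,\quad \Gamma=(1-|v|^2)^{-1/2},\quad U=\Gamma v,\quad
N=\frac{\dot{\bar T}(\tau)}{\sqrt{-z}},\quad m=N(1+w).
\]
Both $N$ and $m$ are functions of $(\tau,\sigma)$, and $v=-\nabla T/\dot T$ is the fluid velocity. The definition of $z$ gives $f_\tau=N/\Gamma$.

The action is $\int\mathcal L f_\tau\,d\tau\,d^dx$. The derivatives of its integrand with respect to $f_\tau$ and $\nabla f$ are $-\rho$ and $-\rho mU$. The equation of motion is therefore equivalent to
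\begin{equation}\label{ham}
f_\tau=N/\Gamma,\qquad \rho_\tau+\nabla\cdot(\rho\,mU)=0 .
\end{equation}
At fixed $\tau$ we have $dP=-(\rho+P)\,dN/N$, so that
\begin{equation}\label{Nm}
N_\sigma=-am,\qquad m_\sigma=N-m,\qquad N(\tau,0)=1,\qquad m(\tau,0)=1+w(\tau,0).
\end{equation}
Write $a=\gamma^2A$. By (C), on $|\sigma|\le M$ the function $A$ is bounded above and below and has bounded $\sigma$-derivatives. Solving (\ref{Nm}) then gives, as $\tau\to\infty$,
\begin{equation}\label{coef}
N-1=O(\gamma^2),\qquad m-1\to0,
\end{equation}
uniformly on $|\sigma|\le M$ and together with all $\sigma$-derivatives.

Let $G=\mathbf 1-v\otimes v$. Taking the gradient of the first equation in (\ref{ham}), we obtain
\begin{equation}\label{sys}
\begin{aligned}
G\,(U_\tau+NU\cdot\nabla U)+am\,\nabla\sigma&=0,\\
\sigma_\tau+NU\cdot\nabla\sigma+m\,\nabla\cdot U&=0 .
\end{aligned}
\end{equation}
Multiplying the second line by $a$ makes this system symmetric hyperbolic. Its characteristic cone is the sound cone $|dx/d\tau-NU|_G=Nc$.

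Conversely, for a solution of (\ref{sys}) the two-form $dv$ is Lie transported by $\partial_\tau+NU\cdot\nabla$. If $v$ is initially a gradient it remains one. Integrating $f_\tau=N/\Gamma$ then recovers a solution $T$ of the original equation.

\subsection{The Dirac-Born-Infeld and Boundary String Field Theory Actions}\label{sec22}

These actions \cite{Garousi,KMM} have the form $\mathcal L=-V(T)F(z)$. In the units of \cite{Barnaby},
\begin{equation}\label{models}
\begin{aligned}
&\text{DBI:}& V&=\frac{V_0}{\cosh(T/2)},& F&=\sqrt{1+z},\\
&\text{BSFT:}& V&=V_0e^{-T^2/4},& F&=z\,B(z,\tfrac12)=1+\sum_{j\ge1}\binom{2j}{j}\frac{4^{-j}z}{z+j},
\end{aligned}
\end{equation}
where $B$ is the Euler beta function. In both cases $F'>0>F''$ on $-1<z\le0$, so all these states are hyperbolic. Consider a homogeneous solution in this range with $\bar T\to\infty$. Energy conservation, $V(F-2zF')=E$, forces $\dot{\bar T}\to1$. Thus (A) holds.

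Near $y=1+z=0$ both kinetic terms belong to the family
\begin{equation}\label{family}
F=-\frac{h(y)}{\alpha\,y^{\alpha}},\qquad h\ \text{analytic},\quad h(0)=\tfrac12,\qquad \alpha>-1,\quad\alpha\ne0 .
\end{equation}
DBI has $\alpha=-1/2$ and BSFT has $\alpha=1$. For a general member of the family we assume (A) and $\dot{\bar T}\to1$. Put
\begin{equation}
\nu=\frac1{1+\alpha},\qquad \omega=(V/\rho)^\nu .
\end{equation}
Since $\rho/V=y^{-1/\nu}(1+O(y))$, the quantities $y$, $w$ and $a$ are analytic functions of $\omega$ near zero:
\begin{equation}\label{omega}
y=\omega+O(\omega^2),\qquad w=\frac{\omega}{2\alpha}+O(\omega^2),\qquad a=\frac{\nu\omega}2+O(\omega^2).
\end{equation}
As $\partial_\sigma=-\nu\omega\partial_\omega$, conditions (B) and (C) hold whenever $V>0$ is eventually nonincreasing and $\int^\infty V^{\nu/2}dT<\infty$. This includes both models in (\ref{models}). For the DBI kinetic term it includes every decreasing integrable potential.

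\subsection{The Lambert and Sachs Action}\label{sec23}

This action \cite{LS} is $\mathcal L=-V_0e^{-T^2/4}K(z)$, with $K=e^{-z}+\sqrt{\pi z}\,\mathrm{erf}\sqrt z$. We have $K'=\int_0^1e^{-zr^2}dr$ and $K'+2zK''=e^{-z}$, so every state is hyperbolic.

Let $\mu=\sqrt{-z}$, and let $D(\mu)=e^{-\mu^2}\int_0^\mu e^{r^2}dr$ be Dawson's function. Then
\begin{equation}
\rho=V_0e^{\mu^2-T^2/4},\qquad 1+w=2\mu D,\qquad c^2=\frac D\mu,\qquad a=\frac1{4\mu^3D}.
\end{equation}
The homogeneous solutions obey $\ddot{\bar T}=\bar T/4$. If $\bar T\to\infty$, then $\bar\mu=\dot{\bar T}$ grows like $e^{t/2}$, and the nearby states have $\mu^2=\bar\mu(\tau)^2+\sigma$. The asymptotic expansion $2\mu D=1+1/(2\mu^2)+\cdots$ can be differentiated term by term. It gives $c^2\sim a\sim1/(2\mu^2)$ and verifies (A), (B) and (C).

\section{Caustic Formation in the Exact Theory}\label{sec3}

We assume (A)--(C) and consider the Cauchy data
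\begin{equation}\label{data}
T(0,x)=\bar T(0)+\delta\,g_0(x),\qquad \dot T(0,x)=\dot{\bar T}(0)+\delta\,g_1(x),
\end{equation}
with $g_0,g_1\in C^\infty(\mathbb T^d)$ and $\delta>0$. The background may start close to the top of the potential. Let $t_*$ be the supremum of the times up to which a $C^2$ solution exists. For small $\delta$ we can also start (\ref{sys}) from a late level set of $T$. Let $\tau_*$ be the maximal existence time of that solution.

\subsection{Linear Perturbations and the Lifespan}

Let $\chi$ solve the linearized equation with data $(g_0,g_1)$, and put $\varphi=\chi/\dot{\bar T}$ at late times. To first order, $f=\tau-\delta\varphi$ and $\sigma=\delta\varsigma$, where
\begin{equation}\label{lin}
\varphi_\tau=am\,\varsigma,\qquad \varsigma_\tau=m\nabla^2\varphi .
\end{equation}
The coefficients are evaluated at $\sigma=0$.

The energy $\int(|\nabla\varphi|^2+a\varsigma^2)\,d^dx$ is nonincreasing, and so is that of every spatial derivative. In every Sobolev norm, therefore,
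\[
\nabla\varphi=O(1),\qquad \varsigma=O(\tau),\qquad \varphi_\tau=O(\tau\gamma^2).
\]
By (\ref{gam}) the perturbation freezes, as found for DBI in \cite{HL}. The limit
\begin{equation}
\Phi(x)=\lim_{t\to\infty}\chi(t,x)/\dot{\bar T}(t)
\end{equation}
exists in $C^\infty$ and depends linearly and continuously on $(g_0,g_1)$.

Every nonconstant Fourier mode $\psi$ occurs as a profile $\Phi$. To see this, start (\ref{lin}) at a late time $\tau_1$ with $\varphi=\psi$ and $\varsigma=0$. The total change in $\varphi$ is at most $C_\psi\int_{\tau_1}^\infty\tau\gamma^2d\tau$, so for large $\tau_1$ the limit is a nonzero multiple of $\psi$. Solving the linearized equation backwards gives the required data at $t=0$.

Let $\kappa$ be the maximum over $\mathbb T^d$ of the largest eigenvalue of $\Hess\Phi$. Let $\kappa_2$ be the maximum of the second largest eigenvalue, with $\kappa_2=0$ if $d=1$. At a minimum of $\Phi$ the Hessian is nonnegative, so $\kappa\ge\kappa_2\ge0$.

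\begin{theorem}\label{th1}
Assume {\rm(A)--(C)}. If $\kappa>\kappa_2$, then
\[
\lim_{\delta\to0}\delta\,t_*=\lim_{\delta\to0}\delta\,\tau_*=\frac1\kappa .
\]
The condition $\kappa>\kappa_2$ holds for an open dense set of $(g_0,g_1)$ in the $C^\infty$ topology. For $d=1$ it says only that $\Phi$ is not constant.
\end{theorem}

The value $1/\kappa\delta$ is the focusing time of the eikonal rays \cite{FKS} for the profile $\delta\Phi$. We first show that the exact solution follows these rays, and then that it cannot survive their crossing.

\subsection{Validity of the Eikonal Approximation}

Introduce the rescaled variables
\begin{equation}
s=\delta\tau,\qquad U=\delta W,\qquad \epsilon(s)=\gamma(s/\delta)/\delta .
\end{equation}
We start (\ref{sys}) at a large time $\tau_1$, that is, at $s_1=\delta\tau_1$. In this section $o(1)$ denotes a quantity that vanishes when first $\delta\to0$ and then $\tau_1\to\infty$. Constants are independent of both parameters. Condition (B) gives
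\begin{equation}\label{horizon}
\int_{s_1}^\infty\epsilon\,ds=\int_{\tau_1}^\infty\gamma\,d\tau=o(1).
\end{equation}

For fixed $\tau_1$ the solution is smooth up to the level set $\tau=\tau_1$ when $\delta$ is small. There it differs from its linear approximation by $O(\delta^2)$. Hence $W=-\nabla\varphi+O(\delta)$ and $\epsilon\sigma=\gamma\varsigma+O(\delta)$. Using (\ref{gam}), for every $k$ we have
\begin{equation}\label{init}
\|W+\nabla\Phi\|_{H^k}+(1+\epsilon)\|\sigma\|_{H^k}=o(1)\qquad\text{at }s=s_1 .
\end{equation}

Now let $\tilde\Phi$ be any smooth function with periodic gradient such that $\mathbf 1-S\,\Hess\tilde\Phi>0$ everywhere, for some $S>0$. Its rays define a smooth pressureless flow on $0\le s\le S$:
\begin{equation}\label{dust}
x=q-s\nabla\tilde\Phi(q),\qquad \bar W=-\nabla\tilde\Phi(q),\qquad e^{-\bar\sigma}=\det\big(\mathbf 1-s\,\Hess\tilde\Phi(q)\big).
\end{equation}

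\begin{lemma}\label{lem1}
Let $k>d/2+2$. Suppose the data for {\rm(\ref{sys})} satisfy {\rm(\ref{init})} with $\tilde\Phi$ in place of $\Phi$. For large $\tau_1$ and small $\delta$ the solution exists on $[s_1,S]$, and uniformly on that interval
\[
\|W-\bar W\|_{H^k}+\|NW-\bar W\|_{H^k}+\|\sigma-\bar\sigma\|_{H^{k-1}}=o(1).
\]
\end{lemma}

The proof is in the appendix. For such a solution $f_\tau-1=O(\gamma^2+\delta^2)$. Consequently, on bounded sets of $x$,
\begin{equation}\label{ftau}
f(\tau,x)=\tau+O(1)\qquad\text{for }\tau_1\le\tau\le S/\delta .
\end{equation}
Taking $\tilde\Phi=\Phi$ and any $S<1/\kappa$ shows that $\liminf\delta t_*$ and $\liminf\delta\tau_*$ are at least $1/\kappa$.

\subsection{Localization to a Single Ray}

The sound cones are narrow, so the solution near a ray is insensitive to what happens near other rays. This allows us to follow a ray beyond the time $1/\kappa$, provided it has not itself focused.

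\begin{lemma}\label{lem2}
Suppose $\mathbf 1-S\,\Hess\Phi(q)>0$ at one point $q\in\mathbb R^d$. There are $r>0$ and a function $\tilde\Phi$ as in {\rm(\ref{dust})}, equal to $\Phi$ near $q$, with the following property. For large $\tau_1$ and small $\delta$ there is an exact solution $T^q$, approximated by {\rm(\ref{dust})} as in Lemma \ref{lem1}, such that every $C^2$ solution with data {\rm(\ref{data})} equals $T^q$ in the tube
\[
s_1\le s\le S,\qquad |x-q+s\nabla\Phi(q)|\le r,
\]
for as long as it exists. Here $s$ is the time coordinate defined by $T^q$. The same statement holds for the solution of {\rm(\ref{sys})}.
\end{lemma}

\begin{proof}
Let $\ell$ be the affine function tangent to $\Phi$ at $q$. Choose a small ball about $q$ on whose closure $\mathbf 1-S\,\Hess\Phi>0$. Take a cutoff $0\le\theta\le1$ supported in this ball and equal to one for $|x-q|\le2r_0$. By making $\theta$ a slowly varying function of $\ln|x-q|$, with $r_0$ small, we can make
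\[
|x-q|\,|\nabla\theta|+|x-q|^2|\Hess\theta|
\]
as small as we wish.

Put $\tilde\Phi=\ell+\theta(\Phi-\ell)$, with the compactly supported term repeated periodically. Its Hessian is arbitrarily close to $\theta\,\Hess\Phi$, so $\mathbf 1-S\,\Hess\tilde\Phi>0$ everywhere. At $\tau=\tau_1$, keep $\sigma$ unchanged and replace $f$ by
\[
\tau_1-\delta\ell+\theta\,(f-\tau_1+\delta\ell).
\]
Lemma \ref{lem1} applies to these data and gives $T^q$. Its Cauchy data agree with the true ones for $|x-q|\le2r_0$.

Let $x_q(s)=q-s\nabla\Phi(q)$, so that $x_q'=\bar W(s,x_q)$. Every direction in the sound cone of $T^q$ satisfies
\[
|dx/ds-x_q'|\le C\big(|x-x_q|+\epsilon+\|NW-\bar W\|_\infty\big).
\]
Define $R(s)$ by $R(s_1)=r_0$ and $R'=-2C(R+\epsilon+\|NW-\bar W\|_\infty)$. The lateral boundary of the region $|x-x_q|\le R(s)$ is then spacelike for the sound cone, and the region lies in the domain of dependence of its base. By (\ref{horizon}),
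\[
R(S)\ge r_0e^{-2CS}-o(1).
\]
We may therefore take $r=\tfrac12r_0e^{-2CS}$.

Let $T$ be a $C^2$ solution, and let $Z^{\mu\nu}$ be the principal coefficients of the equation evaluated on $T^q$. Subtracting the two equations shows that $u=T-T^q$ satisfies
\[
|Z^{\mu\nu}\partial_\mu\partial_\nu u|\le C_T(|u|+|\partial u|)
\]
on compact sets. Its Cauchy data vanish on the base. The local energy inequality for the wave operator $Z^{\mu\nu}\partial_\mu\partial_\nu$ gives $u=0$ in the region. The size of $C_T$ is irrelevant for this conclusion. The local energy inequality for symmetric hyperbolic systems gives the same result for (\ref{sys}).
\end{proof}

\subsection{Crossing Rays}

We now complete the proof of Theorem \ref{th1}. Choose $S$ with $\kappa_2<1/S<\kappa$. The map $q\mapsto q-S\nabla\Phi(q)$ of $\mathbb R^d$ stays a bounded distance from the identity, so it has degree one. Its Jacobian matrix $\mathbf 1-S\,\Hess\Phi$ has at most one nonpositive eigenvalue at each point. The determinant is therefore positive exactly where the matrix is positive definite.

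The determinant is negative on a nonempty open set. By Sard's theorem the image of that set contains a regular value $x_*$. The signs of the determinant at the preimages of $x_*$ sum to one, and at least one of them is negative. Hence there are two distinct preimages $q_1,q_2$ at which $\mathbf 1-S\,\Hess\Phi>0$. Their rays meet at $x_*$ before either has focused, and
\[
\nabla\Phi(q_1)-\nabla\Phi(q_2)=(q_1-q_2)/S\ne0 .
\]

Apply Lemma \ref{lem2} at $q_1$ and $q_2$, with a final time slightly larger than $S$. By (\ref{ftau}), the event $(t,x)=(S/\delta,x_*)$ lies in both tubes. A $C^2$ solution reaching this event would satisfy
\[
\nabla T/\dot T=\delta\big(\nabla\Phi(q_i)+o(1)\big)\qquad\text{for both }i=1\text{ and }i=2,
\]
which is impossible. Thus $\delta t_*\le S$ for small $\delta$. The same argument at $(s,x)=(S,x_*)$ gives $\delta\tau_*\le S$. Letting $S$ decrease to $1/\kappa$ proves the two limits.

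The condition $\kappa>\kappa_2$ is open by continuity. For density, suppose $\kappa=\kappa_2$, and let $e$ be an eigenvector with eigenvalue $\kappa$ at a point $q_0$. Choose a wave vector $\mathbf k$ of the torus with $\mathbf k\cdot e\ne0$. An arbitrarily small change of the data adds a small positive multiple of $-\cos(\mathbf k\cdot(x-q_0))$ to $\Phi$. This strictly increases the largest eigenvalue at $q_0$. The change in the Hessian has rank at most one, so by interlacing the second eigenvalue nowhere exceeds the old $\kappa$. This proves Theorem \ref{th1}. \qed

\section{The Nature of the First Singularity}\label{sec4}

We now take $d=1$, which describes plane symmetric solutions. We follow the solution through the level sets of $T$ up to the first singular one, $T_*=\bar T(\tau_*)$.

\begin{theorem}\label{th2}
Let $d=1$ and let $\delta$ be sufficiently small.
\begin{itemize}
\item[(a)] For the Lambert-Sachs action, with $\Phi$ not constant, $\rho$ remains bounded as $T\uparrow T_*$.
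\item[(b)] Let $F$ belong to the family {\rm(\ref{family})}, and let $V$ be either potential in {\rm(\ref{models})}. Suppose $\Phi''$ attains its maximum $\kappa$ at a single point $q_0$, with $\Phi''''(q_0)<0$. As $T\uparrow T_*$, the density is unbounded if $\alpha<1/2$ and remains bounded if $\alpha>1/2$.
\item[(c)] For the BSFT action, under the hypothesis of {\rm(b)}, the density at the singular points is
\begin{equation}\label{rhostar}
\rho_*=\big(36+o(1)\big)\,\frac{\delta^4\kappa^6}{\Phi''''(q_0)^2}\,\frac{E^2}{V(T_*)}\qquad(\delta\to0).
\end{equation}
\end{itemize}
In each case $\partial_\mu T$ remains bounded and uniformly timelike, while the second derivatives of $T$ are unbounded.
\end{theorem}

The hypothesis on $\Phi$ in (b) is open and dense. Indeed, it can be achieved by adding a small multiple of the lowest cosine mode centred at a maximum of $\Phi''$.

With $U=\sinh\xi$ and $\Gamma=\cosh\xi$, the system (\ref{sys}) becomes
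\begin{equation}\label{1d}
\xi_\tau+NU\xi_x+am\Gamma\sigma_x=0,\qquad \sigma_\tau+NU\sigma_x+m\Gamma\xi_x=0 .
\end{equation}

\subsection{The Lambert and Sachs Action}

We use Riemann invariants, as in gas dynamics \cite{CF}. Define
\[
\mathcal R(\mu)=\int_1^\mu\frac{d\mu'}{\mu'c(\mu')} .
\]
Since $c\to1$ as $\mu\to0$ and $\mu c\to1/\sqrt2$ as $\mu\to\infty$, this is an increasing bijection from $(0,\infty)$ to $\mathbb R$. By section \ref{sec23}, $\partial_\sigma\mathcal R=\sqrt a$. Equations (\ref{1d}) then give
\begin{equation}\label{riemann}
\big(\partial_\tau+N(U\pm c\Gamma)\partial_x\big)(\mathcal R\pm\xi)=\frac{\bar\mu\,\dot{\bar\mu}}{\mu^2c}\ge0 .
\end{equation}

Both $\mathcal R+\xi$ and $\mathcal R-\xi$ are therefore bounded below by their initial minima. Adding the two bounds shows that $\mu$ is bounded away from zero. It follows that $\mu^2c$ is bounded away from zero, so the right side of (\ref{riemann}) is bounded on finite intervals of $\tau$. Thus $\mathcal R\pm\xi$ are also bounded above.

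By Theorem \ref{th1}, $\tau_*$ is finite. Hence $(\xi,\mu)$ stays in a compact subset of $\mathbb R\times(0,\infty)$, and $\rho$ is bounded. The continuation criterion forces $|\xi_x|+|\sigma_x|$ to be unbounded. These quantities are controlled by the second derivatives of $T$, so part (a) follows.

\subsection{The Hodograph Transformation}

For the remaining actions we take the density and rapidity as independent variables. This is the classical hodograph method \cite{CF}, although here the transformed equation is nonlinear because the coefficients depend on $T$. From now on $o(1)$ refers to $\delta\to0$, and $O(\delta^\infty)$ means $O(\delta^n)$ for every $n$. The true solution does not depend on $\tau_1$, so the approximations of section \ref{sec3} hold for it in this sense on $s\ge s_0/2$, where $s_0=1/\kappa$.

Put $\zeta=\xi/\delta$ and $\beta=am/\delta^2$. Exchanging $(s,x)$ with $(\sigma,\zeta)$ in (\ref{1d}) gives
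\begin{equation}\label{xeq}
x_\sigma=NWs_\sigma-\beta\Gamma s_\zeta,\qquad x_\zeta=NWs_\zeta-m\Gamma s_\sigma .
\end{equation}
Using $W_\zeta=\Gamma$, $\Gamma_\zeta=\delta^2W$ and $N_\sigma=-\delta^2\beta$, the integrability condition reduces to
\begin{equation}\label{hod}
p_\sigma+\frac{p}{1+w}=\partial_\zeta(\beta s_\zeta),\qquad p=ms_\sigma .
\end{equation}
The coefficients are evaluated at $(s(\sigma,\zeta),\sigma)$. The Jacobian of the map $\Psi:(\sigma,\zeta)\mapsto(s,x)$ is $-\Gamma\Delta$, where
\begin{equation}
\Delta=p^2/m-\beta s_\zeta^2 .
\end{equation}
There are two competing ways for the solution to end. Either $\Delta$ vanishes at finite $\sigma$, or $\sigma$ reaches infinity first.

We need bounds on the coefficients for $s_0/2\le s\le2s_0$ and $\sigma\ge1$. In (\ref{omega}) we have $\omega=\omega_0(s)e^{-\nu\sigma}$, with $\omega_0=(V(\bar T(s/\delta))/E)^\nu$. For either potential, $\omega_0$ is decreasing, $\omega_0=O(\delta^\infty)$, and $|\partial_s^j\omega_0|\le C_j\delta^{-2j}\omega_0$. With $\beta_0=\nu\omega_0/(2\delta^2)$ it follows that
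\begin{equation}\label{beta}
\begin{gathered}
\beta=\beta_0(s)e^{-\nu\sigma}\big(1+O(\delta^\infty)\big),\qquad \partial_\sigma\ln\beta=-\nu+O(\delta^\infty),\\
\beta_s\le0,\qquad |\partial_s^j\beta|\le C_j\delta^{-2j}\beta .
\end{gathered}
\end{equation}
In addition, $N-1$, $m-1$ and $e^{\nu\sigma}w$ are $O(\delta^\infty)$ together with all their derivatives.

Near $q_0$ we label the rays by $\zeta=-\Phi'(q)$. The flow (\ref{dust}) then reads
\[
s=(1-e^{-\sigma})\,s_c(\zeta),\qquad s_c=1/\Phi''(q).
\]
The function $s_c$ has its minimum $s_0$ at $\zeta_0=-\Phi'(q_0)$, with
\begin{equation}\label{H}
H=s_c''(\zeta_0)=|\Phi''''(q_0)|/\kappa^4>0 .
\end{equation}

Fix a small closed interval $I$ centred at $\zeta_0$, on a neighbourhood of which $s_c<\tfrac32s_0$. The curve $\sigma=1$ over $I$ lies at times strictly before $s_0$. Lemma \ref{lem1} gives convergence to (\ref{dust}) near this curve, and (\ref{1d}) extends the convergence to time derivatives. By the inverse function theorem, the exact solution supplies Cauchy data for (\ref{hod}) with
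\begin{equation}\label{hdata}
s(1,\cdot)\to(1-e^{-1})s_c,\qquad p(1,\cdot)\to e^{-1}s_c\qquad\text{in }C^\infty .
\end{equation}
Extend $s_c$ to a smooth periodic function of $\zeta$ with values in $[s_0,\tfrac32s_0]$, attaining $s_0$ only at $\zeta_0$. Extend the small differences in (\ref{hdata}) using a cutoff equal to one on $I$.

\begin{lemma}\label{lem3}
For small $\delta$, the periodic solution of {\rm(\ref{hod})} exists for all $\sigma\ge1$, with $s$ bounded in $H^6$. With $\nu'=\min(\nu,1)$, we have, in $C^3$ with respect to $\zeta$ and uniformly in $\sigma$,
\begin{equation}\label{pasym}
p=p(1,\zeta)\,e^{1-\sigma}+O(\delta^\infty)\,e^{-\nu'\sigma}.
\end{equation}
\end{lemma}

This is proved in the appendix. Integrating (\ref{pasym}) shows that $s_\infty(\zeta)=\lim_{\sigma\to\infty}s$ exists and that $s_\infty\to s_c$ in $C^3$. Hence $s_\infty$ has a unique global minimum $\smin=s_0+o(1)$, at a point $\zmin=\zeta_0+o(1)$. This is the earliest time at which the hodograph solution has infinite density.

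\subsection{The Threshold}

Set $\sigma_\delta=4\ln(1/\delta)$ and $\eta=\zeta-\zmin$. For $\sigma\le\sigma_\delta$, (\ref{pasym}) bounds $p$ below by a positive multiple of $\delta^4$, so $\Delta>0$. For $\sigma\ge\sigma_\delta$ we have $s-s_\infty=O(\delta^4)$ in $C^3$. Every remaining point with $s\le\smin$ therefore lies in a strip
\begin{equation}\label{strip}
\sigma\ge\sigma_\delta,\qquad|\eta|\le C\delta^2 .
\end{equation}
All the estimates below are uniform in this strip.

In the strip, $s-\smin=O(\delta^4)$, $s_\zeta=O(\delta^2)$ and $s_{\zeta\zeta}=H+o(1)$. Define
\begin{equation}
X=s_0e^{-\sigma},\qquad Y=H\beta_0(\smin)\,e^{-\nu\sigma}.
\end{equation}
By (\ref{beta}) we have $H\beta=Y(1+o(1))$, and
\begin{align*}
\partial_\zeta(\beta s_\zeta)&=\beta s_{\zeta\zeta}+\beta_ss_\zeta^2=Y(1+o(1)),\\
\partial_\zeta^2(\beta s_\zeta)&=\beta s_{\zeta\zeta\zeta}+3\beta_ss_\zeta s_{\zeta\zeta}+\beta_{ss}s_\zeta^3=O(Y).
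\end{align*}

At $\sigma=\sigma_\delta$ we have $p=X(1+o(1))$, $p_\zeta=O(X)$ and $Y=o(X)$. Also $\int|w|\,d\sigma=o(1)$. We can therefore integrate (\ref{hod}) and its $\zeta$-derivative as ordinary differential equations in $\sigma$, obtaining
\begin{equation}\label{pstrip}
p=X+\frac Y{1-\nu}+o(X+Y),\qquad p_\zeta=O(X+Y).
\end{equation}
If $\nu>1$, then $Y=o(X)$ throughout the strip. Thus $p>0$ in the strip in all cases.

Integrating $s_\sigma=p/m$ from $\sigma=\infty$ gives $s_\zeta=H\eta(1+o(1))+O(X+Y)$, together with
\begin{align}
s-\smin&=\frac{H\eta^2}2-X-\frac Y{\nu(1-\nu)}+o(\eta^2+X+Y),\label{sstrip}\\
\Delta&=\Big(X+\frac Y{1-\nu}\Big)^2-HY\eta^2+o\big((X+Y)^2+Y\eta^2\big).\label{Dstrip}
\end{align}

We now ask whether $\Delta$ vanishes before the time $\smin$. If $\nu>1$, then $s\le\smin$ implies $\eta^2=O(X)$, so $\Delta=X^2(1+o(1))>0$. If $\nu<1$, inserting $s\le\smin$ in (\ref{Dstrip}) gives
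\[
\Delta\ge X^2+\frac{2\nu}{1-\nu}XY+\frac{3\nu-2}{\nu(1-\nu)^2}Y^2-o\big((X+Y)^2\big).
\]
This is positive when $\nu>2/3$.

If $\nu<2/3$, we can choose a constant $\vartheta$ with
\[
\frac1{(1-\nu)^2}<\vartheta<\frac2{\nu(1-\nu)} .
\]
On the curve $H\eta^2=\vartheta Y$ we have $X/Y\to0$ as $\sigma\to\infty$. Far along this curve, (\ref{sstrip}) and (\ref{Dstrip}) give both $s<\smin$ and $\Delta<0$.

Define $s_\dagger$ to be the smaller of $\smin$ and the infimum of $s$ over $\{\Delta\le0\}$. Since $\nu=1/(1+\alpha)$, we have shown that
\begin{equation}\label{dich}
s_\dagger=\smin\quad\text{if }\alpha<\tfrac12,\qquad\qquad s_\dagger<\smin\quad\text{if }\alpha>\tfrac12 .
\end{equation}
In either case $s_\dagger=\smin+O(\delta^4)$. For every $s'<\smin$ the set $\{s\le s'\}$ is compact, because $s\to s_\infty\ge\smin$ uniformly. On this set $p>0$.

\subsection{The Solution in Spacetime}

It remains to show that the hodograph solution describes the true solution up to $s_*=\delta\tau_*$. Recall that $s_*\to s_0$ by Theorem \ref{th1}. Define $x(\sigma,\zeta)$ over $I$ by integrating (\ref{xeq}) from its true values on $\sigma=1$.

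The characteristics of (\ref{hod}) are $d\zeta/d\sigma=\pm\sqrt{\beta/m}$, and their total displacement in $\zeta$ is $O(\delta^\infty)$. Let $\Omega$ be the domain of dependence of $\{\sigma=1\}\times I$. It contains the whole half-strip over a fixed smaller interval $I'$ centred at $\zeta_0$.

Where $s<s_\dagger$ we have $p>0$ and $\Delta>0$. There $\Psi$ is a local diffeomorphism, and $s$ increases with $\sigma$ along both families of characteristics. On $\Omega\cap\{s<\min(s_\dagger,s_*)\}$, the identity map and the true solution $(\sigma,\zeta)$ composed with $\Psi$ both solve the pullback of (\ref{1d}). They agree on $\sigma=1$. Their difference solves a linear homogeneous hyperbolic system whose backward characteristics stay in this set and reach $\sigma=1$. Hence it vanishes:
\begin{equation}\label{ident}
\text{the true solution takes the value }(\sigma,\zeta)\text{ at the point }\Psi(\sigma,\zeta).
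\end{equation}

Let $s'<\min(s_\dagger,s_*)$ be close to $s_0$. The level curve $s=s'$ is a continuous graph over $I'$. At its two ends $\sigma$ is bounded independently of $\delta$, so $x$ is close to its value in (\ref{dust}). The map $q\mapsto q-s_0\Phi'(q)$ is strictly increasing. Therefore the image of the level curve covers a fixed neighbourhood of the caustic position $q_0-s_0\Phi'(q_0)$.

Outside that neighbourhood, every point at time $s_0$ lies on a ray that focuses strictly later. Finitely many tubes from Lemma \ref{lem2} cover these points for all times near $s_0$. In these tubes $(\zeta,\sigma)$ is bounded in $C^1$. Earlier times are covered by Lemma \ref{lem1}.

If $s_*<s_\dagger$, these bounds and (\ref{ident}) would keep $(\zeta,\sigma)$ bounded in $C^1$ up to $s_*$. This contradicts the continuation criterion, so $s_*\ge s_\dagger$.

For $\alpha<1/2$, follow the line $\zeta=\zmin$. Along it $s\uparrow\smin=s_\dagger$ and $\sigma\to\infty$. Thus $s_*=\smin$ and the density is unbounded. The second equation of (\ref{1d}) then shows that $\xi_x$ is unbounded.

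For $\alpha>1/2$, the set $\{s\le s_\dagger\}$ is compact and contains a point $Q$ with $s=s_\dagger$ and $\Delta\le0$. This point lies in the strip (\ref{strip}), and hence in $\Omega$. Since $p>0$, it is a limit of points with $s<s_\dagger$, so $\Delta(Q)=0$. By (\ref{ident}) the first derivatives of $(\sigma,\zeta)$ diverge as $\Psi(Q)$ is approached. Thus $s_*=s_\dagger$, and compactness shows that the density stays bounded.

In both cases $\zeta$ is bounded and $\sigma$ is bounded below, so $\partial_\mu T$ is bounded and uniformly timelike. This proves part (b).

Finally we take the BSFT value $\nu=1/2$. The singular points are the images of the minimizers of $s$ on $\{\Delta\le0\}$. The ratio $\Lambda=Y^2/X=H^2\beta_0^2/s_0$ is independent of $\sigma$. Put $u=X/Y$, so that $X=\Lambda u^2$ and $Y=\Lambda u$. By (\ref{Dstrip}), the condition $\Delta\le0$ requires $H\eta^2\ge\Lambda u(u+2)^2(1-o(1))$. Equation (\ref{sstrip}) then gives
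\[
\frac{s-\smin}\Lambda\ge\frac{u^3}2+u^2-2u-o(u^3+u).
\]
For each fixed $u>0$, the bound is attained up to $o(1)$ on $\Delta=0$. The cubic has its unique minimum on $u>0$ at $u=2/3$. Every minimizer therefore has $u=2/3+o(1)$, and
\[
e^\sigma=\frac{s_0}{\Lambda u^2}=\Big(\frac94+o(1)\Big)\frac{s_0^2}{H^2\beta_0^2}.
\]
Here $\beta_0^2=(1+o(1))V(T_*)/(16\delta^4E)$, because $\smin-s_\dagger=O(\delta^4)$. Substituting (\ref{H}) gives (\ref{rhostar}) and completes the proof of Theorem \ref{th2}. \qed

\section{Conclusions}

We have shown that finite time breakdown is a property of the exact first derivative tachyon theories, and does not result from replacing them by the eikonal equation. Under conditions (A)--(C) it occurs for generic, arbitrarily small perturbations in every dimension. To leading order the action affects the lifespan only through the frozen linear profile $\Phi$. Within this class, changing the potential or the kinetic term cannot remove the breakdown.

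The singularity itself distinguishes the theories. In plane symmetry the DBI solution reaches infinite density, where the sound speed vanishes, consistently with \cite{HL,BGRV}. In the BSFT and Lambert-Sachs theories the second derivatives diverge while the Lagrangian is regular and the equation is strictly hyperbolic. This is the way a shock begins in a gas. It is therefore the natural setting for the jump conditions suggested in \cite{Barnaby}, although we have not constructed a continuation.

Some cases remain open. We have not treated profiles with $\kappa=\kappa_2$ or the borderline exponent $\alpha=1/2$, and we have identified the type of singularity only in plane symmetry. Our results also concern effective actions alone. The density (\ref{rhostar}) is extremely large for small $\delta$, and higher derivative corrections may matter well before it is reached. Whether string theory resolves these singularities is a separate question.

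\appendix
\section*{APPENDIX: Energy Estimates}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{lem1}}

We use the standard product, composition and commutator estimates \cite{Majda}. For $k>d/2+2$, $|j|\le k$ and $|\sigma|\le M$, these include
\[
\|[\partial^j,g]u\|_{L^2}\le C\|\nabla g\|_{H^{k-1}}\|u\|_{H^{k-1}},\qquad
\|\mathcal F(\sigma)-\mathcal F(0)\|_{H^k}\le C_{M}\|\mathcal F\|_{C^{k+1}}\|\sigma\|_{H^k}.
\]
Put $Z=W-\bar W$ and $\mathcal D=\partial_s+NW\cdot\nabla$. Since $\bar W_s+\bar W\cdot\nabla\bar W=0$, the system (\ref{sys}) becomes
\begin{equation}\label{Zsys}
\begin{aligned}
\mathcal DZ+\epsilon^2Am\,G^{-1}\nabla\sigma&=-(NW-\bar W)\cdot\nabla\bar W,\\
\mathcal D\sigma+m\nabla\cdot Z&=-m\nabla\cdot\bar W,
\end{aligned}
\end{equation}
with $G^{-1}=\mathbf 1+\delta^2W\otimes W$.

We argue by continuity under the assumptions
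\begin{equation}\label{boot}
\|Z\|_{H^k}\le1,\qquad\epsilon\|\sigma\|_{H^k}\le1,\qquad|\sigma|\le M .
\end{equation}
The first gives $2|\nabla\cdot W|\le C_0$, with $C_0$ independent of $M$. Fix $M=2+C_0S$, and then take $\tau_1$ large enough that (C) applies and $m\le2$. Now $|\mathcal D\sigma|\le C_0$, which improves the third assumption to $|\sigma|\le M-1$.

Define
\[
\mathcal E^2=\sum_{|j|\le k}\int\Big(\partial^jZ\cdot G\,\partial^jZ+\epsilon^2A\,(\partial^j\sigma)^2\Big)d^dx .
\]
The quantity $\mathcal E$ is equivalent to $\|Z\|_{H^k}+\epsilon\|\sigma\|_{H^k}$. Using (\ref{coef}), $N(\tau,0)=1$ and $\gamma=\delta\epsilon$, we obtain
\begin{gather*}
\|N-1\|_{H^k}\le C\delta\gamma\,\mathcal E,\qquad \|NW-\bar W\|_{H^k}\le C\mathcal E,\\
\|\nabla m\|_{H^{k-1}}\le C\|\sigma\|_{H^k},\qquad
\|\nabla(AmG^{-1})\|_{H^{k-1}}\le C(\|\sigma\|_{H^k}+\delta^2).
\end{gather*}

Apply $\partial^j$ to (\ref{Zsys}) and move the commutators to the right. The right side of the first equation has $L^2$ norm at most
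\[
C\mathcal E+C\epsilon^2(\|\sigma\|_{H^k}+\delta^2)\|\sigma\|_{H^k}\le C\mathcal E .
\]
The right side of the second has norm at most $C(1+\|\sigma\|_{H^k})$. After multiplication by $\epsilon$ this is at most $C(\epsilon+\mathcal E)$.

Multiply the two equations by $G\,\partial^jZ$ and $\epsilon^2A\,\partial^j\sigma$ respectively, add, and integrate. The top order terms combine into $\epsilon^2Am\,\nabla\cdot(\partial^j\sigma\,\partial^jZ)$. After integration by parts their contribution is bounded by $C\epsilon\|\nabla\sigma\|_\infty\mathcal E^2\le C\mathcal E^2$.

For the weights, $\nabla\cdot(NW)$ is bounded, and $|\mathcal DG|\le C|\mathcal DU|\le C\gamma\epsilon|\nabla\sigma|\le C$. The monotonicity in (C) gives
\[
\mathcal D(\epsilon^2A)=\delta^{-3}a_\tau+\epsilon^2A_\sigma\,\mathcal D\sigma\le C\epsilon^2 .
\]
Altogether,
\[
\frac{d}{ds}\mathcal E^2\le C\mathcal E^2+C\epsilon\,\mathcal E .
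\]
By (\ref{init}), (\ref{horizon}) and Gronwall's inequality, $\mathcal E=o(1)$. This improves the remaining assumptions in (\ref{boot}). For fixed $\delta$, $\epsilon$ has a positive lower bound on $[s_1,S]$, so the solution continues to $S$.

Finally,
\[
\mathcal D(\sigma-\bar\sigma)=-(NW-\bar W)\cdot\nabla\bar\sigma-m\nabla\cdot Z-(m-1)\nabla\cdot\bar W .
\]
By (\ref{coef}) and the bound on $\mathcal E$, the right side has $H^{k-1}$ norm $o(1)(1+\|\sigma-\bar\sigma\|_{H^{k-1}})$. The transport estimate in $H^{k-1}$ gives $\|\sigma-\bar\sigma\|_{H^{k-1}}=o(1)$. \qed

\subsection*{Proof of Lemma \ref{lem3}}

Write $\partial=\partial_\zeta$ and define
\[
\mathcal H^2=\sum_{j=0}^6\int\Big(m^{-1}(\partial^jp)^2+\beta\,(\partial^{j+1}s)^2\Big)d\zeta .
\]
We again argue by continuity, assuming
\begin{equation}\label{boot2}
\|s\|_{H^6}+\mathcal H\le K_0,\qquad s_0/2\le s\le2s_0,\qquad p\ge-\delta^3,
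\end{equation}
where $K_0$ is a large constant independent of $\delta$. For $j\le6$ the differentiated equations are
\begin{align*}
\partial_\sigma\partial^jp+\partial^jp&=\partial(\beta\,\partial^{j+1}s)+R_j,\\
\partial_\sigma\partial^{j+1}s&=m^{-1}\partial^{j+1}p+R_j' .
\end{align*}

The remainder $R_j$ contains $\partial^j(wp/(1+w))$, whose $L^2$ norm is $O(\delta^\infty)\mathcal H$. Each of its other terms is $\partial_s^i\beta$, with $1\le i\le7$, multiplied by derivatives of $s$. These derivatives have individual orders at most $7$ and total order at most $8$. All but one can be bounded pointwise using $\|s\|_{H^6}$, and the last is controlled in $L^2$ by $\mathcal H$ with the weight $\sqrt\beta$. By (\ref{beta}), such a term has norm at most
\[
C\delta^{-14}\|\sqrt\beta\|_\infty\mathcal H=O(\delta^\infty)\mathcal H .
\]
Every term of $R_j'=[\partial^{j+1},m^{-1}]p$ contains an $s$-derivative of $m^{-1}$, which is $O(\delta^\infty)$. The only factor not controlled by the $H^6$ norms of $s$ and $p$ is $\partial^7s$, and it is controlled with the weight $\sqrt\beta$. Hence $\|\sqrt\beta R_j'\|_{L^2}=O(\delta^\infty)\mathcal H$.

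In the derivative of $\mathcal H^2$, the top order terms cancel after integration by parts, up to $O(\delta^\infty)\mathcal H^2$. The total $\sigma$-derivative of $m^{-1}$ is $O(\delta^\infty)$. Since $-C\delta^{-2}\beta\le\beta_s\le0$ and $p\ge-\delta^3$, the other weight satisfies
\[
\frac{d\beta}{d\sigma}=\beta_\sigma+\beta_s\,\frac pm\le-(\nu-o(1))\beta .
\]
Therefore
\[
\frac{d}{d\sigma}\mathcal H^2\le-\big(\min(2,\nu)-o(1)\big)\mathcal H^2 .
\]
So $\mathcal H$ decays exponentially. Integrating $s_\sigma=p/m$ bounds $\|s\|_{H^6}$ by a constant that depends only on $\nu$ and the limiting data (\ref{hdata}). This improves the first assumption in (\ref{boot2}) if $K_0$ was chosen large enough.

We can now rewrite (\ref{hod}) as
\[
p_\sigma+p=\frac{w}{1+w}\,p+\partial(\beta\,\partial s)=O(\delta^\infty)\,e^{-\nu\sigma}\qquad\text{in }H^4\subset C^3 .
\]
Since $\nu\ne1$, integration gives (\ref{pasym}). In particular $p\ge-O(\delta^\infty)$ and $s=(1-e^{-\sigma})s_c+o(1)$, which improves the other two assumptions. For fixed $\delta$, the coefficient $\beta$ has a positive lower bound on each finite interval of $\sigma$. The bound on $\mathcal H$ therefore allows the solution to be continued for all $\sigma\ge1$. \qed

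\end{document}
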